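\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\tor}{\mathfrak t}
\newcommand{\bo}{\mathfrak b}
\newcommand{\nil}{\mathfrak n}
\newcommand{\q}{\mathfrak q}
\newcommand{\I}{\mathcal I}
\newcommand{\WI}{\mathcal W^{\mathcal I}}
\newcommand{\Wmin}{W_{\min}}
\newcommand{\Hess}{\mathcal B_{\mathcal I}}
\newcommand{\hyp}{\mathcal A_{\mathcal I}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\al}{\alpha}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{A short proof of the factorization by ideal exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Sommers and Tymoczko attached exponents and a Poincar\'e polynomial to each ideal of positive roots, and conjectured that the polynomial factors according to the exponents. We give a short proof, the same in all types. Its main step is to solve one quadratic equation in the Lie algebra. Unlike the earlier uniform proof, it does not depend on the theory of free arrangements. We also give a brief independent proof of their second conjecture, that the arrangement defined by an ideal is free.
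\end{abstract}
\maketitle

\section{Introduction}

Fix a Borel subgroup $B$ of a complex simple algebraic group $G$. Each $B$-stable ideal in the nilradical of the Lie algebra of $B$ has exponents $m_1,\dots,m_k$ and a Poincar\'e polynomial, both defined by Sommers and Tymoczko \cite{ST}. Their main theorem says that this polynomial is $\prod_i(1+t+\dots+t^{m_i})$. They proved it by induction in types $A_n,B_n,C_n,G_2$ and by computer in types $F_4,E_6$, and conjectured it in general. Further cases were settled by R\"ohrle and Schauenburg (see \cite{R}).

The conjecture was proved by Abe, Horiguchi, Masuda, Murai and Sato \cite[Corollary 1.3]{AHMMS}, whose argument is the only uniform one we know in the literature. They identify the cohomology ring of a regular nilpotent Hessenberg variety with a ring built from logarithmic derivations. This rests on the freeness of ideal arrangements \cite{ABCHT}, the theorems of Terao and Zaslavsky, equivariant localization, and a comparison of colon ideals in Poincar\'e duality algebras. The product formula for the Betti numbers of the variety had been announced earlier by Peterson \cite[Theorem 3]{BC}.

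The proof below uses none of those tools, computes no cohomology ring, and involves no induction on the rank or on the ideal. We study the polynomial functions of degree at most $j$ on a finite set of points. An explicit equation for the set shows that their dimension is given by the product. An affine paving bounds the same dimension in terms of the Poincar\'e polynomial. Both polynomials are palindromic, and this forces the bound to be an equality. The results we need about ideals and Hessenberg varieties, including the paving, are all proved here.

The idea of extracting such a product from the zeros of a vector field is due to Akyildiz and Carrell \cite{AC}; see also \cite{BC}, and \cite{C} for the degree filtration on a Weyl group orbit. Sommers and Tymoczko considered this method, but observed that the Hessenberg variety is singular \cite[\S10]{ST}. Our equation comes from a choice of coordinates in which the singularities play no role. The use of a circle action and the comparison of total dimensions are shared with \cite{AHMMS}.

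The last section gives a direct proof of the freeness theorem. It is not needed for the factorization.

\section{Notation}

We may take $G$ to be adjoint, of rank $n$. Let $T\subset B$ be a maximal torus and $W$ the Weyl group. Let $\Pi\subset\Phi^+\subset\Phi$ be the simple roots, the positive roots and the roots. Write $U$ and $U^-$ for the unipotent radicals of $B$ and its opposite. The Lie algebras of $G,B,T,U,U^-$ are $\g,\bo,\tor,\nil,\nil^-$, and $g\cdot z$ denotes the adjoint action. We use the same letter for $w\in W$ and a representative in $G$, and put $N(w)=\Phi^+\cap w^{-1}(-\Phi^+)$. The real span of the coroots is $V\subset\tor$.

Choose root vectors $e_\al$ from a Chevalley basis, with $[e_\al,e_{-\al}]=\al^\vee$. Let
\[
e=\sum_{\al\in\Pi}e_\al,
\]
and define $h\in\tor$ by requiring that $\al(h)$ be the height $\hgt(\al)$ for every root $\al$. Let $\g_i$ be the $i$-eigenspace of $\ad h$. We use three standard facts.
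\begin{enumerate}
\item[(F1)] The map $\ad e:\g_i\to\g_{i+1}$ is injective for $i<0$ and surjective for $i\ge0$, because $e$ and $2h$ belong to an $\mathfrak{sl}_2$-triple \cite{K}.
\item[(F2)] For $x\in\tor$, each element of $x+\nil$ is $U$-conjugate to some $x+z$ with $z\in\nil$ and $[x,z]=0$. If $x$ is regular, then $u\mapsto u\cdot x$ gives isomorphisms of varieties $U\to x+\nil$ and $U^-\to x+\nil^-$.
\item[(F3)] The $G$-conjugates of $h$ in $\tor$ form the orbit $Wh$, and the stabilizer of $h$ in $G$ is $T$.
\end{enumerate}

Throughout, $\I\subseteq\Phi^+$ is an ideal, that is, a subset closed upward in the usual order on roots. The corresponding $B$-stable ideal is $I=\bigoplus_{\al\in\I}\CC e_\al$. Set
\[
\I^c=\Phi^+-\I,\qquad L=\bigoplus_{\al\in\I^c}\CC e_{-\al},\qquad H=\bo\oplus L.
\]
The space $H$ is the annihilator of $I$ under the Killing form, so it is $B$-stable. The hyperplanes $\ker\al\subset V$ for $\al\in\I^c$ form the arrangement $\hyp$.

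\section{Ideal exponents and the factorization}

For $j\ge1$ let $\lambda_j$ count the roots of height $j$ in $\I^c$, and put $\lambda_0=n$. These are the dimensions of the graded pieces of $\bo/I$. By (F1), $\ad e$ maps each piece onto the next, so $\lambda_0\ge\lambda_1\ge\lambda_2\ge\cdots$. The {\bf ideal exponents} $m_1,\dots,m_k$, where $k=\lambda_1$, are the parts of the partition dual to $(\lambda_1,\lambda_2,\dots)$. Since exactly $\lambda_j$ of them are at least $j$, telescoping gives
\begin{equation}\label{product}
Q(t):=\prod_{i=1}^k(1+t+\dots+t^{m_i})=\prod_{\al\in\I^c}\frac{1-t^{\hgt(\al)+1}}{1-t^{\hgt(\al)}}.
\end{equation}

Call $S\subseteq\I^c$ {\bf closed} if it contains every root of $\I^c$ that is a sum of two of its elements. It is of {\bf Weyl type} if $S$ and $\I^c-S$ are both closed. Write $\WI$ for the set of subsets of Weyl type, and put
\[
P(t)=\sum_{S\in\WI}t^{|S|}.
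\]
The following is \cite[Theorem 4.1]{ST}, with no restriction on the type.

\begin{thm}\label{main}
For every $G$ and every ideal $\I$, we have $P(t)=Q(t)$.
\end{thm}

The proof is completed in Section \ref{proof}. The link between the two sides is the finite set
\[
Z=\{w^{-1}h\mid w\in\Wmin\}\subset\tor,\qquad\text{where }\Wmin=\{w\in W\mid w^{-1}(-\Pi)\cap\I=\emptyset\}.
\]
Note that $w\in\Wmin$ if and only if $w^{-1}\cdot e\in H$, and that $|Z|=|\Wmin|$. Let $F_j$ be the space of functions on $Z$ that are restrictions of polynomials of degree at most $j$, with $F_{-1}=0$.

\section{Some known results, with short proofs}

The first result is contained in \cite[\S6]{ST}. The interpretation by regions used in its proof appears in \cite[\S12]{ST} and \cite[\S6]{AHMMS}.

\begin{prop}\label{bijection}
The map $w\mapsto N(w)\cap\I^c$ is a bijection from $\Wmin$ to $\WI$.
\end{prop}

\begin{proof}
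The roots of $\I^c$ that are negative on a region of $\hyp$ form a set of Weyl type, and this set determines the region. Suppose some $S\in\WI$ arises from no region. By Gordan's theorem of the alternative over $\mathbb Q$, there is a relation
\[
\al_1+\dots+\al_r=\beta_1+\dots+\beta_s,\qquad \al_i\in S,\quad\beta_i\in\I^c-S,
\]
with $r+s>0$ and repetitions allowed. Take $r+s$ minimal. The two sides have positive inner product, so we may assume $(\al_1,\beta_1)>0$. Then $\gamma=\al_1-\beta_1$ is a root. By the symmetry between $S$ and its complement we may assume it is positive. It lies below $\al_1$, hence in $\I^c$, and it lies in $S$ because $\I^c-S$ is closed. Replacing $\al_1$ by $\gamma$ and deleting $\beta_1$ shortens the relation, a contradiction. Thus $\WI$ is in bijection with the regions.

Let $D$ be the open dominant chamber. The region containing $w^{-1}D$ corresponds to $N(w)\cap\I^c$. So we must show that each region $C$ contains $w^{-1}D$ for exactly one $w\in\Wmin$.

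For $J\subseteq\Pi$, let $D_J$ be the cone on which the roots of $J$ vanish and the other simple roots are positive. Each face of the Coxeter arrangement is uniquely of the form $w^{-1}D_J$ with $w^{-1}(-J)\subseteq\Phi^+$; here $w$ is the longest element of its coset $W_Jw$. The positive roots vanishing on this face are sums of roots in $w^{-1}(-J)$. Hence the face misses the hyperplanes of $\hyp$ exactly when $J$ is contained in
\[
J(w)=\{\al\in\Pi\mid -w^{-1}\al\in\I\}.
\]
It follows that $C$ is the disjoint union of the faces $w^{-1}D_J$ with $w^{-1}D\subseteq C$ and $J\subseteq J(w)$. Taking Euler characteristics with compact support gives
\[
(-1)^n=\sum_{w^{-1}D\subseteq C}\ \sum_{J\subseteq J(w)}(-1)^{n-|J|}.
\]
The inner sum is $(-1)^n$ if $w\in\Wmin$, and zero otherwise.
\end{proof}

The regular nilpotent Hessenberg variety of $\I$ is
\[
\Hess=\{gB\in G/B\mid g^{-1}\cdot e\in H\}.
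\]
The next result is due to Tymoczko \cite{T} in the classical types and Precup \cite{P1} in general.

\begin{prop}\label{paving}
The intersection $\Hess\cap BwB/B$ is empty unless $w\in\Wmin$. In that case it contains $wB$ and is an affine space of dimension $|N(w)\cap\I^c|$.
\end{prop}

\begin{proof}
Identify $\nil_w=\nil\cap w\cdot\nil^-$ with $BwB/B$ by $a\mapsto\exp(a)wB$. Let $f_\gamma(a)$ be the coefficient of $e_\gamma$ in $\exp(-a)\cdot e$. The intersection is defined by the equations $f_\gamma=0$ for $\gamma\in\Phi^+\cap w(-\I)$, and there are $|N(w)\cap\I|$ of these. If $w\notin\Wmin$, then one such $\gamma$ is simple, and $f_\gamma=1$.

Now let $w\in\Wmin$, so that $\g_1\subseteq w\cdot H$. Grade the coordinates of $\nil_w$ by height. Then $f_\gamma$ is homogeneous of degree $\hgt(\gamma)-1>0$, and its linear part is the coefficient of $e_\gamma$ in $[e,a]$. By (F1) the map
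\[
\ad e:\nil\to\nil/(\nil\cap w\cdot H)
\]
is onto. It kills $\nil\cap w\cdot\nil$, since $w\cdot H$ contains $e$ and is stable under $w\cdot\nil$. So its restriction to $\nil_w$ is onto, and the linear parts of the $f_\gamma$ are independent.

In a positively graded polynomial ring, homogeneous elements with independent linear parts extend to a system of coordinates, by the graded Nakayama lemma. The intersection is therefore an affine space of dimension $|N(w)|-|N(w)\cap\I|$.
\end{proof}

Lastly we recall a weighted form of B\'ezout's theorem.

\begin{lem}\label{bezout}
Give the variables $z_1,\dots,z_r$ positive degrees $a_1,\dots,a_r$. For $1\le i\le r$ let $f_i$ be a polynomial of degree at most $b_i$, where $b_i>0$. Suppose that the degree $b_i$ parts of the $f_i$ vanish simultaneously only at the origin. Let $A=\CC[z_1,\dots,z_r]/(f_1,\dots,f_r)$, and let $A_{\le j}$ be the image of the polynomials of degree at most $j$. Then $A$ is finite-dimensional, and
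\[
\sum_j\dim(A_{\le j}/A_{\le j-1})\,t^j=\prod_{i=1}^r\frac{1-t^{b_i}}{1-t^{a_i}}.
\]
\end{lem}

\begin{proof}
Homogenize $f_i$ to $\tilde f_i$ of degree $b_i$, using a variable $z_0$ of degree one. Then $\tilde f_1,\dots,\tilde f_r,z_0$ is a homogeneous system of parameters in a polynomial ring, hence a regular sequence. So $\tilde A=\CC[z_0,\dots,z_r]/(\tilde f_1,\dots,\tilde f_r)$ is a free $\CC[z_0]$-module of finite rank, and its Hilbert series is the stated product divided by $1-t$. Setting $z_0=1$ identifies the degree $j$ part of $\tilde A$ with $A_{\le j}$.
\end{proof}

\section{An equation for the set $Z$}

For $x\in\tor$ and $y\in\nil^-$, consider the equation
\begin{equation}\label{key}
[\,h+y,\ e+x\,]=(e+x)-(h+y).
\end{equation}
If $y=y_1+y_2+\cdots$ with $y_i\in\g_{-i}$, its graded components are
\begin{equation}\label{components}
[e,y_1]=h-x,\qquad [e,y_{i+1}]=y_i-[x,y_i]\quad(i\ge1).
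\end{equation}
Since $\ad e$ is injective on $\nil^-$, these equations express each $y_i$ as a polynomial in $x$ of degree at most $i$. In particular $x$ determines $y$.

\begin{lem}\label{solutions}
The map $(x,y)\mapsto x$ is a bijection from the solutions of \eqref{key} in $\tor\times L$ onto $Z$. The scheme of solutions is reduced.
\end{lem}

\begin{proof}
At first allow any $y\in\nil^-$. By (F2), write $h+y=u\cdot h$ with $u\in U^-$, and put $z=(e+x)-(h+y)$. Equation \eqref{key} says that $[u\cdot h,z]=z$, or $u^{-1}\cdot z\in\g_1$. But $u^{-1}\cdot z$ always lies in $e+\tor+\nil^-$. So \eqref{key} is equivalent to $z=u\cdot e$, that is, to
\begin{equation}\label{conjugate}
u\cdot(e+h)=e+x.
\end{equation}

By (F2) the semisimple part of $e+x$ is conjugate to $x$, and $e+h$ is conjugate to $h$. Hence \eqref{conjugate} forces $x\in Wh$, by (F3). Conversely, every $x\in Wh$ occurs, since for $\al\in\Pi$ and any $x\in\tor$ a direct calculation gives
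\[
\exp\bigl(\al(x)e_{-\al}\bigr)\cdot(e+x)=e+s_\al x.
\]

Take the solution with $x=w^{-1}h$, and choose $b\in U$ with $b\cdot(e+x)=x$. Since $\exp(-e)\cdot h=e+h$, the element $g=bu\exp(-e)$ carries $h$ to $w^{-1}h$. Thus $g\in w^{-1}T$, and $g\cdot e=bu\cdot e=b\cdot z$. As $H$ is $B$-stable,
\[
y\in L\iff z\in H\iff g\cdot e\in H\iff w\in\Wmin.
\]
This proves the first assertion.

For the second, we show that the tangent space at each solution is zero. The equivalence of \eqref{key} and \eqref{conjugate} holds, with the same proof, over $\CC[\epsilon]/(\epsilon^2)$. A first-order deformation $(x+\epsilon x',\exp(\epsilon a)u)$ of a solution of \eqref{conjugate} satisfies $x'=[a,e+x]$. Applying $b$ gives $b\cdot x'=[b\cdot a,x]$. The $\tor$-component of the left side is $x'$, and that of the right side is zero. So $x'=0$. Since $y$ is a polynomial in $x$, the deformation is trivial.
\end{proof}

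\begin{prop}\label{hilbert}
We have $\sum_j\dim(F_j/F_{j-1})\,t^j=Q(t)$. In particular $|Z|=Q(1)$.
\end{prop}

\begin{proof}
On $\tor\times L$, give the coordinates of $x$ degree $1$ and those of $y_i$ degree $i$. There are $n$ variables of degree $1$, together with one of degree $\hgt(\al)$ for each $\al\in\I^c$. Since $[e,L]\subseteq\tor\oplus L$, the system \eqref{components} consists of $n$ equations of degree $1$, together with one of degree $\hgt(\al)+1$ for each $\al\in\I^c$.

The top-degree parts of these equations say that $[y,e+x]=x$, or equivalently
\[
[\,h+y,\ e+x\,]=e+x.
\]
If this holds, then $\ad(e+x)$ carries the generalized $c$-eigenspace of $\ad(h+y)$ into the one for $c+1$, and so is nilpotent. Its eigenvalues include all $\al(x)$, whence $x=0$. Then $[e,y]=0$, and $y=0$ by (F1).

Thus Lemma \ref{bezout} applies to the algebra $A$ defined by \eqref{components}, and the resulting product is \eqref{product}. By Lemma \ref{solutions}, $A$ is the algebra of functions on $Z$. Finally $A_{\le j}=F_j$, because in $A$ each $y_i$ is a polynomial in $x$ of degree at most $i$.
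\end{proof}

To relate this to \cite{AC}, note that \eqref{conjugate} makes $u^{-1}B$ a zero of the vector field of $e+h$ on $G/B$. At such a point the condition $u\cdot e\in H$, which defines the possibly singular variety $\Hess$, is equivalent to $u\cdot h\in H$. The latter condition is linear in $y$.

\section{Proof of Theorem \ref{main}}\label{proof}

Let $p_j$ and $q_j$ be the sums of the coefficients of $1,t,\dots,t^j$ in $P(t)$ and $Q(t)$. We have just shown that $\dim F_j=q_j$.

We need one fact from topology. Suppose a complete complex variety is filtered by closed subvarieties whose successive differences are affine spaces. Then the dimension of its cohomology in degree $2j$ is the number of those spaces of dimension $j$ \cite[Example 19.1.11]{F}. We apply this to a finite-dimensional version of the Borel construction.

\begin{lem}\label{bound}
For all $j\ge0$, we have $\dim F_j\le p_j$.
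\end{lem}

\begin{proof}
Let $\CC^*$ act on $G/B$ through the cocharacter of $T$ with derivative $h$. This cocharacter rescales $e$, so it preserves $\Hess$ and each cell of Proposition \ref{paving}. Using the diagonal action, form
\[
E=\bigl((\CC^{j+1}-\{0\})\times\Hess\bigr)/\CC^*.
\]
This is a bundle over $\PP^j$ with fiber $\Hess$, trivial over each standard affine chart. Filter the fiber by adding its cells in an order refining the Bruhat order. Refine the resulting filtration of $E$ using $\PP^0\subset\PP^1\subset\dots\subset\PP^j$. The successive differences are the affine spaces $\CC^i\times(\Hess\cap BwB/B)$, for $0\le i\le j$ and $w\in\Wmin$. By Propositions \ref{paving} and \ref{bijection},
\[
\dim H^{2j}(E,\CC)=\#\{w\in\Wmin: |N(w)\cap\I^c|\le j\}=p_j.
\]

For $w\in\Wmin$, the fixed point $wB$ gives a section $E_w\cong\PP^j$ of $E$. Define a linear map $\phi$ from $H^{2j}(E,\CC)$ to the functions on $Z$ by
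\[
\phi(\eta)(w^{-1}h)=\int_{E_w}\eta.
\]
It suffices to show that the image of $\phi$ contains $F_j$.

For $\al\in\Pi$, the equivariant line bundle $G\times_B\CC_\al$ induces a line bundle on $E$; let $\xi_\al$ be its first Chern class. The group $\CC^*$ acts on the fiber at $wB$ with weight $\al(w^{-1}h)$, so this line bundle has degree $\al(w^{-1}h)$ on $E_w$. Let $\zeta$ be the pullback to $E$ of the hyperplane class of $\PP^j$. For any simple roots $\al_1,\dots,\al_r$ with $r\le j$, repetitions allowed, we get
\[
\phi(\xi_{\al_1}\cdots\xi_{\al_r}\zeta^{j-r})=(\al_1\cdots\al_r)|_Z.
\]
These monomials span $F_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{bijection} and \ref{hilbert}, $P(1)=|Z|=Q(1)$. By Lemma \ref{bound}, $q_j\le p_j$ for all $j$.

Put $d=|\I^c|$. Clearly $t^dQ(t^{-1})=Q(t)$. Also $t^dP(t^{-1})=P(t)$, since $S\mapsto\I^c-S$ preserves $\WI$ (compare \cite{P2}). Hence for $0\le j<d$,
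\[
q_j=|Z|-q_{d-1-j}\ \ge\ |Z|-p_{d-1-j}=p_j.
\]
For $j\ge d$ both numbers equal $|Z|$. So $p_j=q_j$ for all $j$, and $P(t)=Q(t)$.
\end{proof}

Together with Propositions \ref{bijection} and \ref{paving}, the theorem gives Peterson's formula, which is \cite[Theorem 10.2]{ST} in types $A_n,B_n,C_n$.

\begin{cor}
In every type, the Poincar\'e polynomial of $\Hess$ is $\prod_{i=1}^k(1+t^2+\dots+t^{2m_i})$.
\end{cor}

\section{The arrangement of an ideal}

The operator $\ad(e+x)$ also accounts for the other appearance of the ideal exponents. The module $D(\hyp)$ of logarithmic derivations consists of the polynomial maps $\theta:V\to V$ such that $\al\circ\theta$ vanishes on $\ker\al$ for each $\al\in\I^c$. The arrangement is free if this module has a homogeneous basis over the polynomial ring, and the degrees of such a basis are its exponents. By Saito's criterion \cite[Theorem 4.23]{OT}, $n$ homogeneous elements of $D(\hyp)$ form a basis if they are independent over the polynomial ring and their degrees add up to $|\I^c|$.

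The next theorem was proved in \cite[Theorem 11.1]{ST} for the classical types and $G_2$, and in \cite{ABCHT} for all types by a multiple addition theorem. Explicit bases were found type by type in \cite{AHMMS} and \cite{EHNT}. Here one formula gives a basis.

\begin{thm}
The arrangement $\hyp$ is free. Its exponents are $m_1,\dots,m_k$ together with $n-k$ zeros.
\end{thm}

\begin{proof}
Let $\q=\bo/I=\tor\oplus\q_+$, where $\q_+=\nil/I$, and put $m_i=0$ for $k<i\le n$. By (F1), $\ad e:\q\to\q_+$ has a right inverse $\sigma$ of degree $-1$. The kernel of $\ad e$ has dimension $\lambda_j-\lambda_{j+1}$ in degree $j$, so it has a homogeneous basis $v_1,\dots,v_n$ of degrees $m_1,\dots,m_n$. Choose $\sigma$ and the $v_i$ to be real in the Chevalley basis.

For $x\in\tor$ we have, on $\q$,
\[
\ad(e+x)=(\ad e)\circ(1+\sigma\circ\ad x),
\]
and $\sigma\circ\ad x$ lowers degrees by one. So for every $x$, the map $\ad(e+x):\q\to\q_+$ is onto, and its kernel has the basis $z_i(x)=(1+\sigma\circ\ad x)^{-1}v_i$. The $\tor$-component of $z_i(x)$ is
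\[
\theta_i(x)=(-\sigma\circ\ad x)^{m_i}v_i,
\]
which is homogeneous of degree $m_i$ in $x$. These degrees add up to $|\I^c|$. For regular $x$, the map $\ad(e+x)$ is injective on $\q_+$, so the vectors $\theta_i(x)$ are independent. It remains to show that $\theta_i\in D(\hyp)$.

Let $\al\in\I^c$, and take $x\in\ker\al$ on no other root hyperplane. By (F2), some $b\in U$ carries $e+x$ to $x+ce_\al$ with $c\in\CC$. Then $\ad(x+ce_\al)$ also maps $\q$ onto $\q_+$. Since $e_\al$ is not in the image of $\ad x$, we have $c\ne0$. The element $b\cdot z_i(x)$ has $\tor$-component $\theta_i(x)$, so the coefficient of $e_\al$ in
\[
[\,b\cdot z_i(x),\ x+ce_\al\,]=0
\]
is $c\,\al(\theta_i(x))$. Hence $\al\circ\theta_i$ vanishes on a dense subset of $\ker\al$, and so on all of it.
\end{proof}

\begin{thebibliography}{AHMMS}

\bibitem[ABCHT]{ABCHT} T. Abe, M. Barakat, M. Cuntz, T. Hoge and H. Terao, \emph{The freeness of ideal subarrangements of Weyl arrangements}, J. Eur. Math. Soc. \textbf{18} (2016), 1339--1348.

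\bibitem[AHMMS]{AHMMS} T. Abe, T. Horiguchi, M. Masuda, S. Murai and T. Sato, \emph{Hessenberg varieties and hyperplane arrangements}, J. Reine Angew. Math. \textbf{764} (2020), 241--286.

\bibitem[AC]{AC} E. Akyildiz and J. B. Carrell, \emph{A generalization of the Kostant--Macdonald identity}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3934--3937.

\bibitem[BC]{BC} M. Brion and J. B. Carrell, \emph{The equivariant cohomology ring of regular varieties}, Michigan Math. J. \textbf{52} (2004), 189--203.

\bibitem[C]{C} J. B. Carrell, \emph{Orbits of the Weyl group and a theorem of DeConcini and Procesi}, Compositio Math. \textbf{60} (1986), 45--52.

\bibitem[EHNT]{EHNT} M. Enokizono, T. Horiguchi, T. Nagaoka and A. Tsuchiya, \emph{Uniform bases for ideal arrangements}, arXiv:1912.02448.

\bibitem[F]{F} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[K]{K} B. Kostant, \emph{The principal three-dimensional subgroup and the Betti numbers of a complex simple Lie group}, Amer. J. Math. \textbf{81} (1959), 973--1032.

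\bibitem[OT]{OT} P. Orlik and H. Terao, \emph{Arrangements of hyperplanes}, Springer, 1992.

\bibitem[P1]{P1} M. Precup, \emph{Affine pavings of Hessenberg varieties for semisimple groups}, Selecta Math. (N.S.) \textbf{19} (2013), 903--922.

\bibitem[P2]{P2} M. Precup, \emph{The Betti numbers of regular Hessenberg varieties are palindromic}, Transform. Groups \textbf{23} (2018), 491--499.

\bibitem[R]{R} G. R\"ohrle, \emph{Arrangements of ideal type}, J. Algebra \textbf{484} (2017), 126--167.

\bibitem[ST]{ST} E. Sommers and J. Tymoczko, \emph{Exponents for $B$-stable ideals}, Trans. Amer. Math. Soc. \textbf{358} (2006), 3493--3509.

\bibitem[T]{T} J. Tymoczko, \emph{Paving Hessenberg varieties by affines}, Selecta Math. (N.S.) \textbf{13} (2007), 353--367.

\end{thebibliography}

\end{document}
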